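\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\GL}{\mathrm{GL}_2(\bbZ)}

\title{On the isomorphism problem for generalized Baumslag--Solitar groups:\\ a short proof for two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ascari, Casals-Ruiz and Kazachkov proved that one can decide whether a generalized Baumslag--Solitar group is isomorphic to a given one whose graph has one vertex and two edges. We give a short proof of this theorem, using only basic Bass--Serre theory and Nielsen's description of the automorphisms of the free group of rank two. We search directly for an isomorphism between the free groups on the stable letters, and need no description of the labeled graphs that represent a given group.
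\end{abstract}

\section{Introduction}

A generalized Baumslag--Solitar group (GBS group) is specified by a finite graph with a non-zero integer at each end of each edge. No algorithm is known that decides, in general, whether two such graphs give isomorphic groups (see \cite{AC26} for a recent account). This is the basic example of the difficulty caused by non-unique JSJ decompositions, and the isomorphism problem for many other cyclic splittings reduces to it \cite{ACK-iso1}. A marked version also appears in recent work on one-relator groups \cite{KM26}.

Several cases are settled. They include groups without non-trivial integral moduli \cite{For06}, groups whose outer automorphism group has no non-abelian free subgroup \cite{Lev07}, graphs of first Betti number at most one \cite{CF08}, graphs with one mobile edge \cite{Dud17}, and non-ascending roses with at most three petals \cite{Wan25}. Ascari, Casals-Ruiz and Kazachkov developed a general approach in \cite{ACK-iso1,ACK-iso2}, and used it in \cite{ACK-iso3} to prove the following.

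\begin{introthm}[Theorem \ref{thm:main}]\label{introthm:main}
Let $(\Gamma,\psi)$ be a GBS graph with one vertex and two edges, and let $(\Delta,\phi)$ be any GBS graph. It is decidable, uniformly in both graphs, whether they define isomorphic groups.
\end{introthm}

Their proof starts from the main theorem of \cite{ACK-iso1}, which connects any two suitably reduced graphs of the same group by five kinds of moves. It arranges the graphs in the hardest case into binary trees, determines the roots of these trees and the moves between them, and refers to \cite{ACK-iso1,ACK-iso2} for the other cases. We know of no other proof in the literature.

The proof given here depends on none of these three papers, and on no theorem asserting that some list of moves suffices. Apart from basic Bass--Serre theory, its only input is a theorem of Nielsen from 1917. It does not recover the description of isomorphism classes by limit angles, which is the other contribution of \cite{ACK-iso3}.

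\paragraph{Description of the method.}
We first reduce to two one-vertex graphs, and to isomorphisms matching their vertex generators. Such an isomorphism amounts to an isomorphism $\alpha\colon F\to F'$ between the free groups on the stable letters, subject to four divisibility conditions and to compatibility with the modular homomorphisms. By Nielsen's theorem, $\alpha$ is determined by a matrix in $\GL$ and a conjugating element $g$.

Suppose that no label divides all the others. Then $g$ must lie on one of two axes in a Cayley tree (Lemma \ref{lem:axis}), and a numerical invariant fixes its position along that axis (Lemma \ref{lem:level}). Generically the modular homomorphisms determine the matrix, so only finitely many $\alpha$ have to be tested. When the modular group has rank one, the matrix is determined only up to a Dehn twist, and we bound the twist by a pumping argument. If instead some label divides all the others, we give explicit arithmetic criteria.

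Some ingredients have antecedents. Proposition \ref{prop:reduction} is a version of Forester's full reduction \cite{For06}, which was made algorithmic in \cite{ACK-iso1}. Our paths carrying exponents are the affine paths of \cite{ACK-iso1}. Proposition \ref{prop:linked} is essentially the two-edge case of the classification of controlled graphs in \cite{ACK-iso1}, and the substitution in Lemma \ref{lem:euclid} is an instance of the connection move introduced there. Lemma \ref{lem:pumping} is a bounded cancellation argument in the spirit of \cite{Coo87}. We prove all of these below.

\section{GBS graphs and based roses}

In this section we fix notation and turn the isomorphism problem into a question about free groups.

\subsection{Generalized Baumslag--Solitar groups}

Our conventions for graphs are those of \cite{Ser77}. A \textbf{GBS graph} is a finite connected graph $\Gamma$ with a function $\psi\colon E(\Gamma)\to\bbZ\setminus\{0\}$. We say that the edge $e$ has \textbf{labels} $(\psi(\ol e),\psi(e))$, placed at its initial vertex $\iota(e)$ and its terminal vertex $\tau(e)$ respectively. A label equal to $\pm1$ is a \textbf{unit}. The associated group has generators $a_v$ for the vertices and $t_e$ for the edges, and relations
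\[
t_e^{-1}\,a_{\iota(e)}^{\psi(\ol e)}\,t_e=a_{\tau(e)}^{\psi(e)},\qquad t_{\ol e}=t_e^{-1},\qquad t_e=1\ \text{ for $e$ in a fixed maximal tree.}
\]
An element is \textbf{elliptic} if it is conjugate to a power of some $a_v$. Killing the elliptic elements gives the free group $\pi_1(\Gamma)$.

An edge with labels $(m,n)$ \textbf{carries} $jm$ to $jn$, for every $j\in\bbZ$. A path carries $k$ to $l$ if its edges do so in succession. Deleting a backtrack $e\ol e$ preserves this property. The next two facts are standard (see \cite{For06,Lev07}).

\begin{lem}\label{lem:bass-serre}
\begin{enumerate}
\item An isomorphism between non-solvable GBS groups preserves ellipticity.
\item If $g^{-1}a_v^kg=a_w^l$ with $k\ne0$, then some path from $v$ to $w$ carries $k$ to $l$. If $\Gamma$ has one vertex, the reduced path representing the image of $g$ in $\pi_1(\Gamma)$ does so.
\end{enumerate}
\end{lem}
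\begin{proof}
The Bass--Serre tree is locally finite, so a non-trivial elliptic element generates a subgroup commensurable with all its conjugates. If a hyperbolic element had this property, the whole group would preserve its axis, with cyclic kernel, and would be solvable. This proves (1).

For (2), the element $a_v^k$ fixes the vertices of the tree corresponding to the cosets $\gen{a_v}$ and $g\gen{a_w}$, and hence the segment between them. At each vertex of the segment it is a power of the corresponding conjugate of a vertex generator. Thus the projection of the segment to $\Gamma$ carries $k$ to $l$. Now delete the backtracks.
\end{proof}

\subsection{Moves on GBS graphs}\label{sec:moves}

An integer is \textbf{$z$-smooth} if it divides a power of $z$. We use four standard changes of presentation (see \cite{Lev07,CF08}), and need only that they preserve the group.

\paragraph{Sign-change.} Negate both labels of an edge.

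\paragraph{Slide.} Let $e$ have labels $(m,n)$. An end of another edge, placed at $\iota(e)$ with label $km$, can be moved to $\tau(e)$ with label $kn$.

\paragraph{Collapse.} Contract a non-loop edge $e$ with labels $(\pm1,n)$, multiplying the other labels at $\iota(e)$ by $\pm n$.

\paragraph{Induction.} Let $e$ be a loop at $v$ with labels $(1,z)$, and let $k$ be $z$-smooth. Multiply by $k$ the labels at $v$ of all other edges. The isomorphism to the new group sends $a_v$ to $a_v^k$ and fixes the other generators. It is invertible because multiplication by $k$ is an automorphism of $\bbZ[1/z]$, and $\gen{a_v,t_e}=\bbZ[1/z]\rtimes\bbZ$.

\medskip
In the last situation, any $z$-smooth label $m$ at $v$ of another edge \emph{can be turned into $1$}: write $km=z^j$, perform the induction by $k$, and slide that end $j$ times along $\ol e$.

\subsection{Reduction to based roses}

A \textbf{rose} $R=(m_1,n_1;m_2,n_2)$ is a GBS graph with one vertex and two loops. Its group is
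\[
G(R)=\gen{a,s,t\mid s^{-1}a^{m_1}s=a^{n_1},\ t^{-1}a^{m_2}t=a^{n_2}}.
\]
Objects attached to a second rose $R'$ are primed. We write $R\approx R'$ if some isomorphism $G(R)\to G(R')$ sends $a$ to $a'$. It is enough that $a$ be sent to a conjugate of $a'^{\pm1}$, since inverting $a$ and fixing $s,t$ is an automorphism. Sign-changes, slides, and reversing or exchanging the loops all preserve the $\approx$-class. In particular, a rose with a unit label can be written as $(1,z;m,n)$.

\begin{prop}[Reduction]\label{prop:reduction}
Given a rose $R$ and a GBS graph $(\Delta,\phi)$, one can either conclude that their groups are not isomorphic, or compute a rose $R'$ with the same group as $(\Delta,\phi)$ and of one of the following kinds.
\begin{enumerate}
\item $R'$ has no unit label, and $G(R)\cong G(R')$ if and only if $R\approx R'$.
\item $R'=(1,z';m',n')$, and $G(R)\cong G(R')$ if and only if $R\approx(1,z';km',kn')$ for some $z'$-smooth $k$.
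\end{enumerate}
\end{prop}
\begin{proof}
Collapse edges of $\Delta$ as long as possible. At each vertex $v$ that has a unit label, choose a loop and write its labels as $(1,z_v)$. At the other vertices set $z_v=1$. Suppose that an edge $d$ has a $z_v$-smooth label at $v$.
\begin{itemize}
\item If $d$ is not a loop, turn this label into $1$, collapse $d$, and start again.
\item If $d$ is a loop whose other label is not $z_v$-smooth, turn the smooth label into $1$ and slide the $z_v$-end of the chosen loop along $d$. This gives $z_v$ a new prime factor.
\end{itemize}
No move introduces a new prime into the graph, so the process stops. At that point, a path starting at $v$ that carries $1$ stays at $v$ and produces only $z_v$-smooth integers. By Lemma \ref{lem:bass-serre}, if $a_v$ is conjugate to $a_w^l$, then $w=v$ and $l$ is $z_v$-smooth.

Suppose that $f$ is an isomorphism from $G(R)$ to the group of $\Delta$. These groups map onto a free group of rank two, so $f$ preserves ellipticity. Hence $f(a)$ is conjugate to some $a_w^l$, and every $a_v$ is conjugate to a power of $a_w^l$. It follows that $w$ is the only vertex and that $l$ is $z_w$-smooth. Also $\pi_1(\Delta)$ has rank two, so $\Delta$ has become a rose $R'$. If it has not, we answer no.

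If $R'$ has no unit label, then $l=\pm1$ and $R\approx R'$. Otherwise put $z'=z_w$ and write $kl=z'^j$. The induction by $k$ sends $a'^l$ to $a'^{kl}$, which is conjugate to $a'$. So $R\approx(1,z';km',kn')$. The converse implications are clear.
\end{proof}

\subsection{Admissible isomorphisms}

Let $R$ be a rose and let $F$ be the free group on $s,t$. It is both a subgroup of $G(R)$ and the quotient by the normal closure of $a$. The \textbf{modular homomorphism} $q\colon F\to\bbQ^\times$ is given by $q(s)=n_1/m_1$ and $q(t)=n_2/m_2$.

We say that $w\in F$ is \textbf{readable} from $k$ if its reduced word in $s,t$, seen as a path, carries $k$ to some integer. That integer is $kq(w)$, and then $w^{-1}a^kw=a^{kq(w)}$. The integers from which $w$ is readable form a subgroup $\mu(w)\bbZ$, with $\mu(w)>0$ computable. The values of $\mu$ on the letters $s^{\pm1},t^{\pm1}$ are the four labels, up to sign. If a reduced word $w$ begins with the letter $x$, then $\mu(x)$ divides $\mu(w)$.

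\begin{defn}
An isomorphism $\alpha\colon F\to F'$ is \textbf{admissible} if $q'\circ\alpha=q$ and $\mu'\circ\alpha=\mu$.
\end{defn}

\begin{lem}[Admissibility test]\label{lem:test}
We have $R\approx R'$ if and only if there is an admissible isomorphism $F\to F'$. An isomorphism $\alpha$ with $q'\circ\alpha=q$ is admissible if and only if the four elements
\[
\alpha(s),\quad\alpha(t),\quad\alpha^{-1}(s'),\quad\alpha^{-1}(t')
\]
are readable from $m_1,m_2,m_1',m_2'$ respectively. In particular, admissibility is decidable.
\end{lem}
\begin{proof}
An isomorphism $G(R)\to G(R')$ sending $a$ to $a'$ induces an isomorphism $\alpha\colon F\to F'$ of the quotients. By Lemma \ref{lem:bass-serre}, $w$ carries $k$ to $l$ if and only if $\alpha(w)$ does, so $\alpha$ is admissible. An admissible $\alpha$ clearly passes the test. Finally, if $\alpha$ passes the test, then extending $\alpha$ by $a\mapsto a'$ and $\alpha^{-1}$ by $a'\mapsto a$ respects the defining relations. This gives an isomorphism $G(R)\to G(R')$ that sends $a$ to $a'$ and induces $\alpha$.
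\end{proof}

\begin{rmk}\label{rmk:gcd}
The greatest common divisor of the labels is that of the values of $\mu$ on $F\setminus\{1\}$, and there is a unit label exactly when $1$ is among these values. So both are invariants of $\approx$. Dividing all labels by a common divisor $d>0$ preserves $q$ and divides these values by $d$. Doing this to both roses does not change the set of admissible isomorphisms.
\end{rmk}

We shall use the following classical result; see also \cite[Sections I.4 and I.5]{LS77}.

\begin{thm}[Nielsen \cite{Nie17}]\label{thm:nielsen}
The natural map $\mathrm{Aut}(F)\to\GL$ is onto, and its kernel is the group of inner automorphisms. Every automorphism sends $sts^{-1}t^{-1}$ to a conjugate of itself or of its inverse.
\end{thm}

\section{GBS graphs with two edges}

We now decide whether $R\approx R'$. Section \ref{sec:conjugator} gives two constraints on the conjugating element left free by Nielsen's theorem. In Section \ref{sec:no-unit} they lead to a finite search when the labels have no common factor and none is a unit. Roses with a unit label are classified in Section \ref{sec:unit}, and the main theorem follows in Section \ref{sec:classification}.

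\subsection{Locating the conjugator}\label{sec:conjugator}

\begin{defn}
The \textbf{level} of an element $c\in F\setminus\{1\}$ with $q(c)=1$ is
\[
H(c)=\inf_{g\in F}\frac{\mu(g^{-1}cg)}{\abs{q(g)}}.
\]
\end{defn}

\begin{lem}[Levels]\label{lem:level}
The level is positive and computable, and $H(c)=\mu(c)$ if $c$ is cyclically reduced. If $\alpha$ is admissible and $\alpha(c)=g^{-1}c'g$, then
\[
\abs{q'(g)}=H(c)/H'(c').
\]
\end{lem}
\begin{proof}
Let $c$ be cyclically reduced and put $k=\mu(g^{-1}cg)$. The element $g^{-1}cg$ carries $k$ to itself, so all its powers are readable from $k$. For large $N$, the reduced word for $g^{-1}c^Ng$ has a prefix equal in $F$ to some $g^{-1}c^i$ and followed by a full copy of $c$. Thus $c$ is readable from $k/q(g)$, and $\mu(c)\le k/\abs{q(g)}$. This proves $H(c)=\mu(c)$.

For any $c$, the definition gives $H(g^{-1}cg)=\abs{q(g)}H(c)$, and $H'(\alpha(c))=H(c)$ when $\alpha$ is admissible. The remaining claims follow.
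\end{proof}

\begin{lem}[Axes]\label{lem:axis}
Suppose that the labels of $R$ have no common factor and that $R'$ has no unit label. If $\alpha$ is admissible, then $\alpha(r)$ is cyclically reduced for some $r\in\{s,t\}$.

Consequently, if $\alpha(w)=g^{-1}\beta(w)g$ for all $w$, and $W$ is any word representing $\beta(r)$, reduced or not, then $g=\beta(r)^Np$ for some $N\in\bbZ$ and some prefix $p$ of $W$.
\end{lem}
\begin{proof}
Suppose that $\alpha(s)=xux^{-1}$ and $\alpha(t)=yvy^{-1}$ as reduced words, where $x,y$ are letters. If $x\ne y$, there is no cancellation between a power of $\alpha(s)$ and a power of $\alpha(t)$, so the image of $\alpha$ contains no letter. Hence $x=y$. Then all four words $\alpha(s^{\pm1}),\alpha(t^{\pm1})$ begin with $x$, so $\mu'(x)$ divides all four labels of $R$. Thus $R'$ has a unit label, a contradiction.

Since $g^{-1}\beta(r)g$ is cyclically reduced, $g$ lies on the axis of $\beta(r)$ in the Cayley tree of $F'$. The $\gen{\beta(r)}$-translates of the path spelled by $W$ form an invariant subtree, and this subtree contains the axis.
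\end{proof}

\subsection{Roses without unit labels}\label{sec:no-unit}

\begin{lem}[Pumping]\label{lem:pumping}
Let $x,y$ be a basis of $F$ with $q(x)=\pm1$. One can compute a constant $C$ with the following property. If $w=ux^ev$ is reduced as a word in $x,y$, if $\abs e\ge C$, and if $w$ is readable from $k$, then $ux^{e+2N}v$ is readable from $k$ for all $N\in\bbZ$.
\end{lem}
\begin{proof}
Let $\lambda$ bound the lengths of $x,y$ as words in $s,t$, and of $s,t$ as words in $x,y$. Put $C=2\lambda^2+1$. Let $\gamma$ be the geodesic from $1$ to $w$ in the Cayley tree $T$ of the basis $s,t$.

In the Cayley tree of the basis $x,y$, consecutive vertices of $\gamma$ are at distance at most $\lambda$, and both $u$ and $ux^e$ lie on the geodesic from $1$ to $w$. So each of $u,ux^e$ is within $\lambda$ of a vertex of $\gamma$ in that tree, and hence within $\lambda^2$ of $\gamma$ in $T$.

Let $\ell\ge1$ be the translation length of $uxu^{-1}$ in $T$. The projections of $u$ and $ux^e$ to its axis are $\abs e\ell$ apart. Therefore $\gamma$ contains a segment of the axis of length at least $\abs e\ell-2\lambda^2\ge\ell$. This gives a reduced factorization $w=w_1cw_2$ in $s,t$ with $w_1cw_1^{-1}=ux^{\pm1}u^{-1}$. The word $c$ carries $kq(w_1)$ to $\pm kq(w_1)$, so $c^2$ and $c^{-2}$ carry $kq(w_1)$ to itself. Hence $ux^{e+2N}v=w_1c^{1\pm2N}w_2$ is readable from $k$.
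\end{proof}

\begin{prop}[Finite search]\label{prop:search}
Suppose that the labels of $R$ have no common factor and that neither $R$ nor $R'$ has a unit label. One can compute a finite list of isomorphisms $F\to F'$ that contains an admissible one whenever $R\approx R'$.
\end{prop}
\begin{proof}
We may assume that the images of $\abs q$ and $\abs{q'}$ are free abelian groups of the same rank, since otherwise the empty list will do. Let $\alpha$ be admissible.

\medskip
CASE 1: The rank is $2$. Then $\abs q$ and $\abs{q'}$ are injective on the abelianizations, so they determine the abelianization of $\alpha$. Compute it and lift it to an isomorphism $\beta$. By Theorem \ref{thm:nielsen}, $\alpha(w)=g^{-1}\beta(w)g$ for some $g$. Lemma \ref{lem:level}, applied to $c=sts^{-1}t^{-1}$ and $c'=\beta(c)$, determines $\abs{q'(g)}$. By Lemma \ref{lem:axis}, $g=\beta(r)^Np$ with $(r,p)$ in a known finite set. Since $\abs{q(r)}\ne1$, each pair $(r,p)$ allows at most one value of $N$, which we can compute.

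\medskip
CASE 2: The rank is $0$. Then the maximum of $\mu$ is $\mathrm{lcm}(m_1,m_2)$, and it is attained at every reduced word involving both generators. The same holds for $\mu'$. Since $m_1,m_2$ are coprime non-units, $\mu(s)$ and $\mu(t)$ are below the maximum. So each of $\alpha(s),\alpha(t)$ involves only one generator and, being primitive, is a letter.

\medskip
CASE 3: The rank is $1$. Call a basis $x,y$ of $F$ \emph{adapted} if $\abs{q(x)}=1$ and $\abs{q(y)}>1$, and likewise for $F'$. Such bases are found by Euclid's algorithm. For a pair of adapted bases and $i,j\in\bbZ$, define
\[
\alpha_{i,j}\colon\quad x\mapsto x',\qquad y\mapsto x'^{\,i}y'x'^{\,j}.
\]

STEP 1: \emph{One can compute finitely many pairs of adapted bases such that every admissible $\alpha$ is some $\alpha_{i,j}$ for one of them.}

Fix adapted bases, taking $x\in\{s,t\}$ if one of $s,t$ has modulus $\pm1$. On abelianizations, $\alpha$ sends $x$ to $x'^{\pm1}$ and $y$ to some $y'x'^{\,\ell}$. We try both $x'$ and its inverse, so we may assume that the sign is positive. By Theorem \ref{thm:nielsen}, $\alpha(w)=g^{-1}\beta(w)g$ with $\beta=\alpha_{0,\ell}$. Lemma \ref{lem:level} gives
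\begin{equation}\label{eq:level}
\abs{q'(g)}=H(x^2)/H'(x'^2),
\end{equation}
and the right side does not depend on $\ell$.

Take $r$ as in Lemma \ref{lem:axis}. Write $r$ as a reduced word in $x,y$, substitute $x'$ for $x$ and $y'x'^{\,\ell}$ for $y$, and spell out $x',y'$ in $s',t'$ without cancelling. Applying the lemma to this word for $\beta(r)$, we obtain
\[
g=\beta(r^Np)\,x'^{\,b}\,p'\qquad(N,b\in\bbZ).
\]
Here $p$ is a prefix of the word for $r$ in $x,y$, and $p'$ is a prefix of the word for $x'^{\pm1}$ or $y'^{\pm1}$ in $s',t'$. If $\abs{q(r)}\ne1$, then \eqref{eq:level} determines $N$ from $r,p,p'$. If $\abs{q(r)}=1$, then $r=x$, and $\beta(r^Np)$ can be absorbed into $x'^{\,b}$. In both cases $g=\beta(h)x'^{\,b}p'$, with $(h,p')$ in a computable finite set. For the adapted bases $h(x,y)h^{-1}$ and $p'^{-1}(x',y')p'$, we then have $\alpha=\alpha_{-b,\ell+b}$.

\smallskip
STEP 2: \emph{For a fixed pair of adapted bases, one can compute $B$ such that, if some $\alpha_{i,j}$ is admissible, then one with $\abs i,\abs j\le 2B$ is admissible.}

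The inverse of $\alpha_{i,j}$ is $x'\mapsto x$, $y'\mapsto x^{-i}yx^{-j}$. Omitting primes, each of the four test elements of Lemma \ref{lem:test} is therefore obtained from a fixed reduced word
\[
x^{e_0}y^{\pm1}x^{e_1}\cdots y^{\pm1}x^{e_d}
\]
by adding to each $e_l$ a fixed one of the forms $0,\pm i,\pm j,\pm(i+j)$. An exponent between two opposite powers of $y$ receives $0$, so the word stays reduced whatever values the other exponents take.

Let $B$ be the larger of the constants of Lemma \ref{lem:pumping} for the two bases, plus the largest $\abs{e_l}$. Call an integer \emph{small} if its absolute value is less than $B$. Suppose that $\alpha_{i,j}$ is admissible, and change $i,j$ by even integers, keeping fixed those of $i,j,i+j$ that are small. The test elements remain readable, by Lemma \ref{lem:pumping} applied to one exponent at a time. The condition on $q$ is unaffected, as $q'(x'^2)=1$. So the new map is admissible.

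If two of $i,j,i+j$ are small, then already $\abs i,\abs j\le2B$. If exactly one is small, keep it fixed and reduce modulo $2$ one of $i,j$ that is not small. If none is small, reduce both $i$ and $j$ modulo $2$. In each case we reach $\abs i,\abs j\le2B$.
\end{proof}

\subsection{Roses with a unit label}\label{sec:unit}

We call $R=(1,z;m,n)$ \textbf{linked} if $m$ or $n$ is $z$-smooth. In that case $s$ and some $s^jt^{\pm1}$ are readable from $1$, and they generate $F$. Otherwise only powers of $s$ are readable from $1$. Hence being linked is an invariant of $\approx$. Below, $\gen{\cdot}$ applied to rational numbers denotes the subgroup they generate in $\bbQ^\times$.

\begin{prop}[Unlinked roses]\label{prop:unlinked}
Let $R=(1,z;m,n)$ and $R'=(1,z';m',n')$ be unlinked. Then $R\approx R'$ if and only if $z=z'$ and, possibly after exchanging $m'$ and $n'$,
\[
\frac{m'}{m}\in\pm\gen z\qquad\text{and}\qquad\frac{n'/m'}{n/m}\in\gen z.
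\]
\end{prop}
\begin{proof}
If the conditions hold, a sign-change and slides along the first loop take $R$ to $R'$.

Conversely, let $\alpha$ be admissible. The primitive element $\alpha(s)$ is readable from $1$, so it is $s'^{\pm1}$. Thus $z=z'^{\pm1}$, and $z=z'$ because both are integers. By Theorem \ref{thm:nielsen}, $\alpha$ is conjugate to a map $s\mapsto s'^{\pm1}$, $t\mapsto t'^{\pm1}s'^{\,\ell}$, and the conjugator commutes with $s'$. After possibly reversing the second loop of $R'$, we get $\alpha(t)=s'^{\,i}t's'^{\,j}$ for some $i,j$. Reading this from $m$ gives $mz^i\in m'\bbZ$, and reading $\alpha^{-1}(t')$ from $m'$ gives $m'z^{-i}\in m\bbZ$. So $m'=\pm mz^i$. The last condition follows from $q'(\alpha(t))=q(t)$.
\end{proof}

\begin{lem}[Euclid's algorithm]\label{lem:euclid}
The $\approx$-class $[z,y]$ of the rose $(1,z;1,y)$ depends only on the group $L=\gen{z,y}$.
\end{lem}
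\begin{proof}
We have $[z,y]=[y,z]$ by symmetry and $[z,y]=[z,zy]$ by a slide. Also $[z,y]=[z,y_1]$ whenever $yy_1=z^j$ with $j\ge0$. Indeed, the substitution $s\mapsto tst^{-1}$, $t\mapsto s^jt^{-1}$ is its own inverse, and it passes the test of Lemma \ref{lem:test} for these two roses. Consequently, if $y$ is $z$-smooth, then
\begin{equation}\label{eq:moves}
[z,y]=[z,y_1]\qquad\text{for every integer }y_1\in y^{\pm1}\gen z.
\end{equation}

Let $(z,y)$ and $(z',y')$ both generate $L$. Replacing $z$ by $zy$ and $z'$ by $z'y'$, we may assume that $z$ and $z'$ are divisible by every prime occurring in $L$.

The two pairs differ by a matrix in $\GL$. This is clear if $L\cong\bbZ^2$. Otherwise Euclid's algorithm brings any generating pair to $(g,1)$ with $\abs g\ge1$, if $-1\notin L$, or to $(g,-1)$ with $g\ge1$, if $-1\in L$; and $L$ determines $g$.

Let $z'=z^by^d$ be the first row of the matrix. We use induction on $\abs d$. If $d=0$, then $z'=z$ and $y'\in y^{\pm1}\gen z$, so \eqref{eq:moves} applies. Otherwise, division with remainder gives $y_1\in y^{\pm1}\gen z$ with
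\[
z'=y_1^{\abs d}z^{-b_1},\qquad 0\le b_1<\abs d.
\]
Since $y_1^{\abs d}=z'z^{b_1}$, the number $y_1$ is an integer divisible by every prime occurring in $L$. So $[z,y]=[z,y_1]=[y_1,z]$, and for the pair $(y_1,z)$ the value $\abs d$ has dropped to $b_1$.
\end{proof}

\begin{prop}[Linked roses]\label{prop:linked}
Let $R=(1,z;m,n)$ and $R'=(1,z';m',n')$, where $m$ is $z$-smooth and $m'$ is $z'$-smooth. Put $L=q(F)$ and $L'=q'(F')$. If $L=L'$, then $G(R)\cong G(R')$. Moreover, $R\approx R'$ if and only if $L=L'$ and $m/m'\in\pm L$.
\end{prop}
\begin{proof}
After slides along the first loops, we may assume that $m\mid n$ and $m'\mid n'$. Then $sts^{-1}t^{-1}$ and its inverse are readable exactly from the multiples of $m$, so they have level $\abs m$; likewise for $R'$. If $R\approx R'$, then $L=L'$, and Theorem \ref{thm:nielsen} and Lemma \ref{lem:level} give $m/m'\in\pm L$.

Conversely, suppose that $L=L'$, and write $km=z^j$ and $k'm'=z'^{j'}$. Turning $m$ into $1$ as in Section \ref{sec:moves} gives an isomorphism from $G(R)$ to $G(1,z;1,y)$ that sends $a$ to $a^k$, where $y=kn$ and $\gen{z,y}=L$. Doing the same for $R'$ and applying Lemma \ref{lem:euclid}, we get an isomorphism from $G(R')$ to this same group that sends $a'$ to $a^{k'}$. So $G(R)\cong G(R')$.

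If also $m/m'\in\pm L$, then $k/k'\in\pm L$. Hence $kz^by^d=\pm k'z^{b'}y^{d'}$ for some non-negative exponents. Thus $a^k$ is conjugate to $a^{\pm k'}$ in $G(1,z;1,y)$, and $R\approx R'$.
\end{proof}

\subsection{Deciding isomorphism}\label{sec:classification}

\begin{thm}\label{thm:main}
Given a rose $R$ and a GBS graph $(\Delta,\phi)$, one can decide whether their groups are isomorphic, and compute an isomorphism if they are.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:reduction}. Unless it answers no, it produces a rose $R'$. Note that membership in a finitely generated subgroup of $\bbQ^\times$ is decidable, by prime factorization and linear algebra over $\bbZ$.

\medskip
CASE 1: $R'$ has no unit label. We must decide whether $R\approx R'$. By Remark \ref{rmk:gcd}, we may assume that the labels of the two roses have the same greatest common divisor, and divide by it. If now exactly one rose has a unit label, the answer is no. If neither has one, test the finite list of Proposition \ref{prop:search} with Lemma \ref{lem:test}. If both have one, the answer is no when exactly one is linked, and is given by Proposition \ref{prop:unlinked} or \ref{prop:linked} otherwise.

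\medskip
CASE 2: $R'=(1,z';m',n')$. We must decide whether $R\approx(1,z';km',kn')$ for some $z'$-smooth $k$. This requires $R$ to have a unit label, and to be linked if and only if $R'$ is. If both are linked, then by Proposition \ref{prop:linked} the groups are isomorphic exactly when $q(F)=q'(F')$. If both are unlinked, the answer is given by the conditions of Proposition \ref{prop:unlinked}, with ``$m'/m\in\pm\gen z$'' replaced by ``$m'/m$ is a ratio of $z$-smooth integers''.

\medskip
When the answer is yes, the proofs above construct an isomorphism.
\end{proof}

\begin{rmk}
For totally reduced graphs, the algorithm of \cite{ACK-iso3} also outputs a sequence of sign-changes, inductions, slides, swaps and connections between the two graphs. Once the answer is known to be yes, such a sequence exists by \cite[Theorem 1]{ACK-iso1}, and can be found by enumeration.
\end{rmk}

\subsection{Examples}

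\begin{ex}
The following roses are taken from \cite{ACK-iso3}, where they are compared by means of limit angles:
\[
R=(3^3,2^33^7;\,2^3,2^73^3),\quad R_1=(3^3,2^93^8;\,2^3,2^{17}3^7),\quad R_2=(3^3,2^63^4;\,2^3,2^{28}3^3).
\]
Write $s_i,t_i$ for the stable letters of $R_i$. The map $s_1\mapsto sts^{-1}t^2s^{-1}$, $t_1\mapsto t^3s^{-1}t^2s^{-1}$ has inverse $s\mapsto (s_1^2t_1^{-1})^2s_1t_1^{-1}$, $t\mapsto t_1(s_1t_1^{-1})^2$, and passes the test of Lemma \ref{lem:test}. So $G(R_1)\cong G(R)$.

For $R_2$, the moduli force an admissible map to send $s_2,t_2$ to conjugates of the basis elements $u=t(ts^{-1})^2$ and $v=u^4ts^{-1}$. By Lemma \ref{lem:axis}, a cyclic permutation of $u$ is then readable in $R$ from $3^3$, or one of $v$ is readable from $2^3$. The first is impossible, since neither $t$ nor $s^{-1}$ is readable from $3^3$. In the second case the word must begin with $t^3$, since $s^{-1}$ requires a factor $3^7$; but the cyclic word $v$ does not contain $t^3$. So $G(R_2)\not\cong G(R)$.
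\end{ex}

\begin{ex}
For $R=R'=(2,12;3,18)$, the automorphism $s\mapsto s^2t^{-1}$, $t\mapsto tst^{-1}$ is admissible and has infinite order on the abelianization. So in rank one there can be infinitely many admissible maps, even up to conjugation. This is why Proposition \ref{prop:search} needs Step 2.
\end{ex}

\end{document}
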